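\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\let\phi=\varphi
\let\p\partial
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Non-negative Legendrian isotopy and Brouwer's theorem]
{Non-negative Legendrian isotopy in $ST^*M$\\ and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the Chernov--Nemirovski theorem that no
non-negative Legendrian isotopy takes one fibre of $ST^*M$ to another when the
universal cover of $M$ is non-compact. It applies Brouwer's fixed point theorem
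to the gradient flows of Riemann sums for the action integral.
\end{abstract}

\maketitle

\subsection{Introduction}
Let $ST^*M$ be the bundle of co-oriented contact elements of a connected
manifold $M$, orientable or not, with $\dim M\ge 2$. Its fibres are Legendrian
spheres for the canonical contact structure. A Legendrian isotopy is
{\it non-negative\/} if no point ever moves against the co-orientation of that
structure, see Definition~\ref{nonneg}. This note gives a short self-contained
proof of the following result.

\begin{thm}[{Chernov--Nemirovski~\cite[Theorem 1.1]{ChNe2}}]
\label{main}
If $M$ has non-compact universal cover and a non-negative Legendrian isotopy
takes the set $ST^*_{x_0}M$ to the set $ST^*_{x_1}M$, then $x_0=x_1$.
\end{thm}

Special cases, including that of manifolds covered by Euclidean space, were
obtained earlier by Colin, Ferrand, and Pushkar~\cite{CFP} and by Chernov and
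Nemirovski~\cite{ChNe1}. The proof in~\cite{ChNe2} makes the isotopy positive
and generic, invokes the existence theorem for generating functions quadratic
at infinity~\cite{LaSi,Ch}, and then uses Viterbo's homological invariants and
his monotonicity lemma~\cite{Vi}. Guillermou, Kashiwara, and Schapira~\cite{GKS}
deduced the theorem, and its extension to conormal bundles, from their sheaf
quantisation of Hamiltonian isotopies. Further obstructions to positive
isotopies come from Floer theory, see~\cite{FLS}, \cite{Da}, and~\cite{CCD}.

None of these theories is used below. Apart from Brouwer's theorem, we need
only the Arzel\`a--Ascoli theorem and basic facts about manifolds and ordinary
differential equations. The main point is that the flow does not have to be
represented exactly by a generating function. A plain Riemann sum for the action
suffices, and the sign of the Hamiltonian can be read off from it: with suitable
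conventions, the sum is non-negative whenever all the velocities vanish.
This forces it to have a non-negative critical value. As the mesh tends to zero,
the critical points accumulate at a true trajectory, and the inequality becomes
$\Phi(x_1)\ge\Phi(x_0)$ for any function $\Phi$ without critical points on a
large compact set. If $M$ is open, this is possible only for $x_0=x_1$.

The idea of testing the isotopy against such a function $\Phi$ is taken
from~\cite{ChNe2}. The other ingredients have classical sources as well, and
only their combination into a direct proof is claimed to be new.
Lemma~\ref{saddle} is a variant of Rabinowitz's saddle point theorem~\cite{Ra2},
and trajectories were found as limits of finite-dimensional minimax points
in~\cite{Ra1}. The sum in~\S\ref{sums} is the discrete action of the symplectic
Euler method, cf.~\cite{RoSa} and~\cite{LeZh}; it is an approximate version of
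Chaperon's broken geodesics~\cite{Cha}. The reduction to Euclidean space
in~\S\ref{chords} is known as Chekanov's trick, see~\cite{Br}.

Throughout, manifolds, functions, and isotopies are of class $C^\infty$, the
manifold $M$ has no boundary, and an {\it open\/} manifold is a connected
non-compact one.

\subsection{Non-negative isotopies and Hamiltonians}
Let $\pi:T^*M\to M$ be the projection, $\lambda=p\,dq$ the canonical $1$-form,
and $\omega=d\lambda$. A {\it Hamiltonian\/} is a family of functions
$H=\{H_t\}_{t\in[0,1]}$ on $T^*M$ or on the complement $T^*M\setminus 0$ of the
zero section. Its vector field is defined by $\omega(X_H,\cdot)=-dH_t$.
A {\it trajectory\/} of $H$ is an integral curve $\gamma$ of $X_H$ defined on
$[0,1]$, so that $\dot q=\p_pH_t$ and $\dot p=-\p_qH_t$ in canonical
coordinates. Its {\it action\/} is
$$
\A_H(\gamma):=\int_0^1\bigl(\lambda(\dot\gamma)-H_t(\gamma)\bigr)\,dt.
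$$
A Hamiltonian on $T^*M\setminus 0$ is {\it homogeneous\/} if
$H_t(s\xi)=sH_t(\xi)$ for all $s>0$. In that case
$\lambda(X_H)=p\cdot\p_pH_t=H_t$, and so {\it every trajectory has action zero}.

Fix a Riemann metric on $M$ and regard $ST^*M$ as the set of unit covectors,
with the restriction of $\lambda$ as the contact form.

\begin{df}
\label{nonneg}
A Legendrian isotopy $\{L_t\}_{t\in[0,1]}$ in $ST^*M$ is {\it non-negative\/} if
$\lambda(\p_tF)\ge 0$ for some map $F:L_0\times[0,1]\to ST^*M$ such that each
$F(\cdot,t)$ is an embedding with image~$L_t$.
\end{df}

The form $\lambda$ vanishes on the cones
$\Lambda_t:=\{s\xi\mid s>0,\ \xi\in L_t\}$, which are therefore Lagrangian.
The next lemma is a known form of isotopy extension, cf.~\cite[\S4.1]{ChNe3}.

\begin{lem}
\label{extension}
For a non-negative isotopy $\{L_t\}$ of closed Legendrian submanifolds, there
are a compact set $C\subset M$ and a homogeneous Hamiltonian $H\ge 0$ vanishing
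outside $\pi^{-1}(C)$ whose flow $\{\phi_t\}_{t\in[0,1]}$ consists of
diffeomorphisms of $T^*M\setminus 0$ and satisfies $\phi_t(\Lambda_0)=\Lambda_t$.
\end{lem}

\begin{proof}
View $\lambda(\p_tF)$ as a function on the compact submanifold
$\bigcup_t L_t\times\{t\}$ of $ST^*M\times[0,1]$. It has a non-negative
compactly supported extension: in adapted charts, take it to be independent of
the normal coordinates, and patch by a partition of unity. Extending further by
homogeneity, we get $H$ and~$C$. The field $X_H$ is invariant under dilations
and vanishes outside $\pi^{-1}(C)$. Hence $\frac{d}{dt}\log|\gamma(t)|$ is
bounded along its integral curves, and they all extend to $[0,1]$.

Set $F(s\xi,t):=sF(\xi,t)$ for $s>0$. Then $F^*\lambda=H_t(F)\,dt$ on
$\Lambda_0\times[0,1]$. Taking the exterior derivative, we find that
$$
\omega(\p_tF,u)=-dH_t(u)=\omega(X_H,u)\quad\text{for all } u\in T\Lambda_t.
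$$
As $\Lambda_t$ is Lagrangian, $X_H-\p_tF$ is tangent to it. Thus the field
$X_H+\p_t$ is tangent to the properly embedded submanifold
$\bigcup_t\Lambda_t\times\{t\}$ of $(T^*M\setminus 0)\times[0,1]$, and so
$\phi_t(\Lambda_0)=\Lambda_t$.
\end{proof}

\subsection{Critical values of saddle functions}
Brouwer's theorem enters through the following lemma.

\begin{lem}
\label{saddle}
Let $S(v,p)=B(v,p)-v\cdot p$ be a function on $\R^k\times\R^k$, where $B$ has
bounded gradient. If $S(0,p)\ge 0$ for all $p$, then $S$ has a non-negative
critical value.
\end{lem}

\begin{proof}
Since $B$ grows at most linearly, $c:=\sup_{w\in\R^k}S(w,w)$ is finite.
Write $z=(v,p)$ and $J(v,p)=(p,v)$. The field $-\nabla S(z)=Jz-\nabla B(z)$
grows at most linearly, so its flow $\psi_s$ is complete, and
$$
\psi_T(z)=e^{TJ}z-\int_0^T e^{(T-s)J}\,\nabla B(\psi_s(z))\,ds.
$$
Fix $T>0$. As $J(w,w)=(w,w)$, the $v$-component of $\psi_T(w,w)$ has the form
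$e^T(w-b(w))$ for a bounded continuous map $b:\R^k\to\R^k$. By Brouwer's theorem
applied to a large ball, $b$ has a fixed point~$w$.

The flow line $\psi_s(w,w)$, $s\in[0,T]$, then ends on $\{v=0\}$. Since $S$ does
not increase along this line, its values on it lie in $[0,c]$, and
$\int_0^T|\nabla S(\psi_s(w,w))|^2\,ds\le c$. So the line contains a point $z_T$ with
$$
S(z_T)\ge 0\quad\text{and}\quad |\nabla S(z_T)|^2\le c/T.
$$
Because $|z|\le|\nabla S(z)|+\sup|\nabla B|$, the points $z_T$ stay bounded as
$T\to\infty$. Any limit point is a critical point at which $S\ge 0$.
\end{proof}

\subsection{Riemann sums for the action}
\label{sums}
We now apply Lemma~\ref{saddle} in $T^*\R^n=\R^n\times\R^n$.

\begin{lem}
\label{euclid}
Let $G\ge 0$ be a Hamiltonian on $T^*\R^n$ that vanishes for $q$ outside a
compact set and satisfies $|\p_qG_t|\le c\,(1+|p|)$ for some constant~$c$.
For any $x,a\in\R^n$, it has a trajectory $\gamma(t)=(q(t),p(t))$ such that
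$$
q(0)=x,\qquad p(1)=a,\qquad a\cdot(q(1)-x)\ge\A_G(\gamma).
$$
\end{lem}

\begin{proof}
The bound on $\p_qG_t$ and Gronwall's inequality confine all trajectories with
$p(1)=a$ to the region $|p|<e^c(1+|a|)$. The bound persists if $G$ is multiplied
by a cut-off function of $p$ with values in $[0,1]$ that equals $1$ on this
region. So we may assume that $G$ has compact support.

Fix $N\ge 1$. For $v=(v_0,\dots,v_{N-1})$ and $p=(p_0,\dots,p_{N-1})$ in
$(\R^n)^N$, put
$$
S_N(v,p):=\sum_{i=0}^{N-1}\bigl(G_{i/N}(q_i,p_i)+(a-p_i)\cdot v_i\bigr),
\quad\text{where } q_i:=x+\frac1N\sum_{j<i}v_j.
$$
The function $S_N+v\cdot p$ has bounded gradient, and
\begin{equation}
\label{sign}
S_N(0,p)=\sum_i G_{i/N}(x,p_i)\ge 0.
\end{equation}
By Lemma~\ref{saddle}, there is a critical point at which $S_N\ge 0$. Write
$z_i=(q_i,p_i)$ for this point. The equation $\p S_N/\p p_i=0$ says that
$v_i=\p_pG_{i/N}(z_i)$. Hence the definition of $q_i$, the equation
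$\p S_N/\p v_i=0$, and the inequality $S_N\ge 0$ read
\begin{gather*}
q_i=x+\frac1N\sum_{j<i}\p_pG_{j/N}(z_j),\qquad
p_i=a+\frac1N\sum_{j>i}\p_qG_{j/N}(z_j),\\
\frac1N\sum_i\bigl(G_{i/N}(z_i)+(a-p_i)\cdot\p_pG_{i/N}(z_i)\bigr)\ge 0.
\end{gather*}

Let $\gamma_N:[0,1]\to\R^{2n}$ be the polygonal path with vertices
$\gamma_N(i/N)=z_i$ that is constant on $[1-\frac1N,1]$. Since $\nabla G_t$ is
bounded, the first two formulas show that these paths are bounded and Lipschitz
uniformly in~$N$. By the Arzel\`a--Ascoli theorem, a subsequence converges
uniformly to a continuous path $\gamma(t)=(q(t),p(t))$. Along this subsequence,
the sums converge to the corresponding integrals by uniform continuity, so that
\begin{gather*}
q(t)=x+\int_0^t\p_pG_s(\gamma(s))\,ds,\qquad
p(t)=a+\int_t^1\p_qG_s(\gamma(s))\,ds,\\
\int_0^1\bigl(G_t(\gamma(t))+(a-p(t))\cdot\p_pG_t(\gamma(t))\bigr)\,dt\ge 0.
\end{gather*}
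Thus $\gamma$ is a trajectory with $q(0)=x$ and $p(1)=a$. As
$\p_pG_t(\gamma)=\dot q$, the last integral equals $a\cdot(q(1)-x)-\A_G(\gamma)$.
\end{proof}

\subsection{Trajectories in $T^*M$}
\label{chords}
The following statement is familiar from the theory of generating functions,
cf.~\cite{Vi}. Here it is obtained from Lemma~\ref{euclid} by making $\Phi$ a
height function.

\begin{prop}
\label{chord}
Let $K\ge 0$ be a compactly supported Hamiltonian on $T^*M$. For any function
$\Phi:M\to\R$ and any $x\in M$, there are a trajectory $\gamma$ of $K$ and a
point $y\in M$ such that
$$
\gamma(0)\in T^*_xM,\qquad \gamma(1)=d\Phi(y),\qquad
\Phi(y)-\Phi(x)\ge\A_K(\gamma).
$$
\end{prop}

\begin{proof}
Take a proper embedding of $M$ into a Euclidean space and add $\Phi$ as one more
coordinate. Then $M$ is properly embedded in $\R^n$, and $\Phi(q)=a\cdot q$ on
$M$ for some $a\in\R^n$. Restriction of covectors defines a submersion
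$$
\rho:M\times\R^n\to T^*M,\qquad \rho(q,p):=p|_{T_qM},
$$
such that $\rho^*\lambda=p\,dq|_{M\times\R^n}$ and $\rho(q,a)=d\Phi(q)$.

Let $r:U\to M$ be the retraction of a tubular neighbourhood. Choose a function
$\chi\ge 0$ with compact support in $U$ that equals $1$ on
$\pi(\operatorname{supp}K_t)$ for all~$t$. Set
$$
G_t(q,p):=\chi(q)\,K_t\bigl(\rho(r(q),p)\bigr)
$$
for $q\in U$, and $G_t:=0$ elsewhere. Then $G_t=K_t\circ\rho$ on $M\times\R^n$.
Since $K$ has compact support and $\rho$ is linear in $p$, we have
$|\p_qG_t|\le c\,(1+|p|)$ for some~$c$. Let $\wt\gamma(t)=(q(t),p(t))$ be the
trajectory of $G$ given by Lemma~\ref{euclid}.

For $q\in M$, the function $G_t(q,\cdot)$ is constant in the directions
orthogonal to $T_qM$, so $\p_pG_t\in T_qM$. Hence $X_G$ is tangent to
$M\times\R^n$, and $\wt\gamma$ stays in this submanifold. For every vector $u$
tangent to $M\times\R^n$,
$$
\omega(\rho_*X_G,\rho_*u)=(dp\wedge dq)(X_G,u)=-dG_t(u)=-dK_t(\rho_*u).
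$$
As $\rho_*$ is onto, it follows that $\rho_*X_G=X_K$. Thus
$\gamma:=\rho\circ\wt\gamma$ is a trajectory of $K$ with
$\A_K(\gamma)=\A_G(\wt\gamma)$, and we can take $y:=q(1)$.
\end{proof}

\subsection{Functions on open manifolds}
The last ingredient is a standard fact.

\begin{lem}
\label{nocrit}
Let $C$ be a compact subset of an open manifold $M$, $\dim M\ge 2$, and let
$x_0\ne x_1$ be points of~$M$. Then some function $\Phi:M\to\R$ has no critical
points in $C$ and satisfies $\Phi(x_1)<\Phi(x_0)$.
\end{lem}

\begin{proof}
Take a Morse function $f$ on $M$ and a non-empty connected relatively compact
open set $U\supset C$. The open set $U\setminus C$ is non-empty because $M$ is
connected and non-compact. Only finitely many critical points of $f$ lie in $U$,
so a diffeomorphism $g$ with compact support in $U$ moves them all into
$U\setminus C$. Then $f\circ g^{-1}$ has no critical points in~$C$. It remains
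to make its values at $x_0$ and $x_1$ different by a $C^1$-small perturbation
and to change its sign if necessary.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\{L_t\}$ be a non-negative Legendrian isotopy with $L_0=ST^*_{x_0}M$ and
$L_1=ST^*_{x_1}M$, and assume that $x_0\ne x_1$. If $\wt M$ is the universal
cover of $M$, then the homotopy lifting property of the covering
$ST^*\wt M\to ST^*M$ gives a non-negative Legendrian isotopy starting at the
fibre over a lift of~$x_0$. The fibres being connected, it ends at the fibre
over a lift of~$x_1$. So it is enough to treat the case of an open~$M$.

Take $H$, $\phi_t$, and $C$ from Lemma~\ref{extension}, enlarging $C$ so that
$x_0\in C$, and then take $\Phi$ from Lemma~\ref{nocrit}. Since $d\Phi\ne 0$
on~$C$, the trajectories
$$
\gamma_y(t):=\phi_t\bigl(\phi_1^{-1}(d\Phi(y))\bigr),\qquad y\in C,
$$
of $H$ are defined, and they sweep out a compact subset of $T^*M\setminus 0$.
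Let $\beta\ge 0$ be a function with compact support in $T^*M\setminus 0$ that
equals $1$ near this subset. Then $K:=\beta H$ is a non-negative compactly
supported Hamiltonian on $T^*M$. Each $\gamma_y$ is also a trajectory of $K$,
and $\A_K(\gamma_y)=\A_H(\gamma_y)=0$ because $H$ is homogeneous.

Proposition~\ref{chord} with $x=x_0$ provides a trajectory $\gamma$ of $K$ from
$T^*_{x_0}M$ to some $d\Phi(y)$. The flow of $K$ fixes all points outside
$\pi^{-1}(C)$, so $y\in C$. Hence $\gamma=\gamma_y$, as these two trajectories
have the same end point. In particular, $\gamma(0)$ is a non-zero covector
at~$x_0$, that is, $\gamma(0)\in\Lambda_0$. Therefore
$$
d\Phi(y)=\phi_1(\gamma(0))\in\Lambda_1\subset T^*_{x_1}M,
$$
which means that $y=x_1$. The inequality in Proposition~\ref{chord} now gives
$$
\Phi(x_1)-\Phi(x_0)\ge\A_K(\gamma_y)=0,
$$
contrary to the choice of~$\Phi$.\qed

\begin{rem}
Each hypothesis has a single role. Non-negativity gives
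inequality~\eqref{sign}. Openness keeps the trajectories $\gamma_y$ away from
the zero section; on the round sphere, the geodesic flow does carry a fibre to
the antipodal one. Embeddedness of the $L_t$ makes the Hamiltonian in
Lemma~\ref{extension} well defined; for Legendrian immersions, the theorem fails
on every surface by~\cite[Theorem~3]{CFP}.
\end{rem}

\end{document}
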